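# Finiteness of the transverse isotropy group of a germ of holomorphic foliation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cerveau and Lins Neto proved that a germ of codimension one foliation has a formal integrating factor if $\widehat{\rm Iso}/\widehat{\rm Fix}$ contains an element of infinite order. We replace this implication by a necessary and sufficient criterion for finiteness of the quotient, valid in every dimension and codimension. We also describe the quotient when there is no first integral. In codimension one, the quotient is infinite exactly when there is a formal integrating factor in an explicit ideal. We then settle both halves of their Problem 2: a torsion formal quotient is always finite, but the analytic quotient can be an infinite torsion group, already on $(\mathbb C^2,0)$.

## 1. Introduction

### Setting

Let $\mathcal F$ be a germ of holomorphic foliation of codimension $p$ on $(\mathbb C^n,0)$, with $1\le p<n$. It is defined by an integrable $p$-form $\omega$ whose zero set $S$ has codimension at least two. Write $\mathcal O\subset\hat{\mathcal O}$ for convergent and formal power series, $\hat{\mathfrak m}$ for the maximal ideal of $\hat{\mathcal O}$, and $j^k$ for $k$-jets at $0$.

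Following [CL], ${\rm Iso}$ and $\widehat{\rm Iso}$ are the groups of holomorphic and of formal diffeomorphisms $\phi$ of $(\mathbb C^n,0)$ such that $\phi^*\omega$ is a unit times $\omega$.

The subgroup ${\rm Fix}\subset{\rm Iso}$ consists of the germs sending each leaf to itself. Precisely, $\phi\in{\rm Fix}$ if, for every small neighbourhood $U$ of $0$, the points $z$ and $\phi(z)$ lie on the same leaf of $\mathcal F|_{U\setminus S}$ for all $z\notin S$ near $0$. Its formal completion $\widehat{\rm Fix}$ consists of the formal $\phi$ with $j^k\phi\in j^k{\rm Fix}$ for all $k$. Put
$$Q={\rm Iso}/{\rm Fix},\qquad \hat Q=\widehat{\rm Iso}/\widehat{\rm Fix}.$$

Normality of $\widehat{\rm Fix}$ and injectivity of $Q\to\hat Q$ are left to the reader in [CL], and we assume neither. We treat $\hat Q$ as a coset space, and call it *torsion* if every element of $\widehat{\rm Iso}$ has a positive power in $\widehat{\rm Fix}$.

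### Previous results

Continuing [BCM], Cerveau and Lins Neto [CL] proved the following.

* If $p=1$ and $\hat Q$ has an element of infinite order, then $\omega$ has a formal integrating factor: a nonzero $f\in\hat{\mathcal O}$ with $d(\omega/f)=0$ (Theorem 1).
* $\hat Q$ is finite if $n=2$ and some invariant component of the resolution has non-abelian holonomy (Theorem 2). It is also finite for certain logarithmic foliations (Corollary 4), so the converse of Theorem 1 fails.
* $Q$ can be uncountable although there is no convergent integrating factor (Theorem 3).

Their Problem 2 asks whether $Q$ is finite when it is torsion, and asks the same for $\hat Q$. To my knowledge these are the best results available, and both questions have remained open.

### New results

Let $\mathfrak g$ be the Lie algebra of formal vector fields $X$ with $X(0)=0$ and $L_X\omega\in\hat{\mathcal O}\omega$. Let $\mathfrak t\subset\mathfrak g$ be the ideal of those with $i_X\omega=0$, and put $\mathfrak q=\mathfrak g/\mathfrak t$.

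**Theorem A.** *Let $n$ and $p$ be arbitrary.*

1. *The following are equivalent: $\hat Q$ is finite; $\hat Q$ is countable; $\hat Q$ is torsion; $\mathfrak q=0$. When they hold, $|Q|\le|\hat Q|\le|\pi_0(G_1)|$, where $G_1=j^1\widehat{\rm Iso}$ is an algebraic subgroup of $GL(n,\mathbb C)$.*
2. *If $\mathcal F$ has no nonconstant formal meromorphic first integral, then $\dim\mathfrak q\le p$.*
3. *Suppose $\dim\mathfrak q<\infty$. Then $Q\to\hat Q$ is injective, and there is $k$ such that the class of $\phi$ in $\hat Q$ depends only on $j^k\phi$. Moreover, a finite-index normal subgroup of $\widehat{\rm Iso}$ has image $\mathbf L/\Lambda$ in $\hat Q$, where $\mathbf L$ is the simply connected Lie group with Lie algebra $\mathfrak q$ and $\Lambda$ is a countable subgroup.*

**Theorem B.** *Let $p=1$, let $J\subset\hat{\mathcal O}$ be the ideal generated by the coefficients of $\omega$, and put*
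$$\mathcal I=\{f\in\hat{\mathfrak m}J:\ f\,d\omega=df\wedge\omega\}.$$
*Then $\hat Q$ is infinite if and only if $\mathcal I\neq0$. More precisely:*

* *if $\mathcal I=0$, both $Q$ and $\hat Q$ are finite;*
* *if $\dim\mathcal I=1$, a finite-index subgroup of $\widehat{\rm Iso}$ has image $\mathbb C/\Lambda$ in $\hat Q$, with $\Lambda$ countable;*
* *if $\dim\mathcal I\ge2$, there is a nonconstant formal meromorphic first integral.*

So in [CL, Theorem 1] it suffices to assume that $Q$ or $\hat Q$ is infinite, and requiring $f\in\hat{\mathfrak m}J$ gives an exact converse for $\hat Q$. Also, the finiteness in [CL, Theorem 2] holds in every dimension for every $\omega$ without a formal integrating factor.

**Theorem C.** *There is a germ of holomorphic foliation on $(\mathbb C^2,0)$ for which $Q$ is an infinite abelian torsion group.*

For Theorem C we construct an irrationally indifferent germ $h\in{\rm Diff}(\mathbb C,0)$ whose centralizer modulo $\langle h\rangle$ is infinite and torsion. The non-linearizable examples I know of have uncountable centralizer [PM1] or centralizer $\langle h\rangle$ [ACE]. The maximal abelian torsion groups of [Bi] contain no irrationally indifferent germ.

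### Methods

Section 2 uses the standard formalism of pro-algebraic groups (see [Ri]), which gives finiteness when $\mathfrak q=0$. The other implications require an upper bound on the dynamically defined group ${\rm Fix}$. This is Proposition 3, the main new ingredient. The map $E$ used there is borrowed from the construction of holonomy groupoids in [AS].

Section 5 combines a variant of Yoccoz's inverse renormalization [Yo] with ramified double covers. The idea of limiting centralizers by successive perturbations of parabolic maps, using their horn maps, comes from [ACE].

## 2. Jets of symmetries

Let $Z_1,\dots,Z_r$ generate the module $\mathcal T=\{Z\in\mathcal O^n:i_Z\omega=0\}$. By flatness they also generate its formal analogue $\hat{\mathcal T}$. By integrability and Hartogs' theorem, $L_{Z_i}\omega\in\mathcal O\omega$. Hence $\mathfrak t=\{X\in\hat{\mathcal T}:X(0)=0\}$. The identity $i_{[X,Z]}=L_Xi_Z-i_ZL_X$ gives $[\mathcal T,\mathcal T]\subset\mathcal T$ and $[\mathfrak g,\hat{\mathcal T}]\subset\hat{\mathcal T}$.

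The flow of a convergent element of $\mathfrak t$ lies in ${\rm Fix}$. Truncating the coefficients of $X=\sum a_iZ_i$ therefore gives
$$\exp\mathfrak t\subset\widehat{\rm Fix}.\tag{1}$$

We shall use that submodules of finitely generated $\hat{\mathcal O}$-modules are $\hat{\mathfrak m}$-adically closed.

**Lemma 1.** *For $k\ge1$, the group $G_k=j^k\widehat{\rm Iso}$ is algebraic, with Lie algebra $j^k\mathfrak g$. If $\phi\in\widehat{\rm Iso}$ and $j^k\phi={\rm id}$, then $\phi=\exp X$ with $X\in\mathfrak g$ and $j^kX=0$. The preimage $\widehat{\rm Iso}{}^0$ of the identity component $G_1^0$ is generated by $\exp\mathfrak g$.*

*Proof.* Let $M_k$ be the image of $\hat{\mathcal O}\omega$ in $\hat\Omega^p/\hat{\mathfrak m}^k\hat\Omega^p$. Its stabilizer $H_k$ in the group of $k$-jets of diffeomorphisms is algebraic. Since $\hat{\mathcal O}\omega$ is closed, $\widehat{\rm Iso}=\varprojlim H_k$.

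The images in $H_k$ of the groups $H_l$, $l\ge k$, form a decreasing sequence of algebraic subgroups, which stabilizes. The stable images surject onto one another, so they are the groups $G_k$.

Let $X$ vanish at $0$. Then $X\in\mathfrak g$ if and only if $L_X$ preserves every $M_k$. This means that $\exp tX\in\widehat{\rm Iso}$ for all $t$, or equivalently that $j^kX\in{\rm Lie}\,G_k$ for all $k$. The maps ${\rm Lie}\,G_{k+1}\to{\rm Lie}\,G_k$ are onto, so ${\rm Lie}\,G_k=j^k\mathfrak g$.

If $j^k\phi={\rm id}$, every $j^l\phi$ is unipotent, so its logarithm lies in ${\rm Lie}\,G_l$. These logarithms define $X$. Finally, $G_1^0$ is generated by $\exp j^1\mathfrak g$, and the last assertion follows. ∎

Let $N_k\subset G_k$ be the connected immersed Lie subgroup with Lie algebra $j^k\mathfrak t$. It need not be closed. By (1),
$$N_k\subset j^k{\rm Fix}=j^k\widehat{\rm Fix}.$$

## 3. Leaf-preserving maps

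Fix a small ball $U$ about $0$ on which $\omega$ and the $Z_i$ are defined. For small $\tau\in\mathbb C^r$ put
$$E(\tau,z)=\exp\Big(\sum\tau_iZ_i\Big)(z).$$
A *flow box* $(W,F)$ is an open set $W\subset U\setminus S$ with a submersion $F:W\to\mathbb C^p$ defining $\mathcal F$.

Let $K=K_1\times\dots\times K_n$ be a product of compact convex neighbourhoods of $0\in\mathbb C$, with interior $K^\circ$. Let $\mathcal B$ be the Banach algebra of functions continuous on $K$ and holomorphic on $K^\circ$. Its norm is the maximum modulus on $bK=\prod\partial K_i$. We use the following theorem.

> **Privileged neighbourhoods** (Douady [Do, §7]). Given finitely many finite free resolutions of coherent sheaves near $0$, there are arbitrarily small $K$ with the following property. After replacing $\mathcal O$ by $\mathcal B$, each resolution remains exact in positive degrees, and all its maps have closed complemented images.

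We apply it to two resolutions. The first is a finite resolution ending in
$$\mathcal O^r\xrightarrow{\ \tau\mapsto\sum\tau_iZ_i\ }\mathcal O^n\xrightarrow{\ Y\mapsto i_Y\omega\ }\Omega^{p-1}.$$
The second is $\mathcal O\xrightarrow{g}\mathcal O$, where $g$ is a nonzero coefficient of $\omega$. Call the resulting sets $K\subset U$ *privileged*. They have two properties.

**(P1)** There are closed subspaces $\mathcal M\subset\mathcal B^r$ and $\mathcal N\subset\mathcal B^n$ such that $(\tau,Y)\mapsto\sum\tau_iZ_i+Y$ is an isomorphism $\mathcal M\oplus\mathcal N\to\mathcal B^n$, and $\|Y\|\le C\|i_Y\omega\|$ for $Y\in\mathcal N$.

**(P2)** $bK\cap S=\emptyset$.

Property (P1) follows from the open mapping theorem. For (P2), the same theorem gives $\|ga\|\ge c\|a\|$ on $\mathcal B$, with $c>0$. Given $b\in bK$, choose $c_i\notin K_i$ whose nearest point in $K_i$ is $b_i$. The function $a=\prod(b_i-c_i)/(z_i-c_i)$ equals $1$ at $b$ and has modulus less than $1$ elsewhere on $K$. Hence $|g(b)|=\lim_m\|ga^m\|\ge c$, so $b\notin S$.

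**Lemma 2.** *Let $K$ be privileged, and let $B_0\subset K^\circ$ be an open ball relatively compact in a flow box $(W_0,F_0)$. There is $\varepsilon>0$ with the following property. If $\psi\in\mathcal B^n$ satisfies $\|\psi-{\rm id}\|<\varepsilon$, $\psi(0)=0$, and $F_0\circ\psi=F_0$ on $B_0$, then $j^k\psi\in N_k$ for all $k$.*

*Proof.* Call a small $Y\in\mathcal B^n$ *leafwise* if $F_0(z+Y(z))=F_0(z)$ on $B_0$.

*Step 1. Every sufficiently small leafwise $Y$ satisfies*
$$\|i_Y\omega\|\le C'\|Y\|^2.\tag{2}$$

The set $K^\circ\setminus S$ is connected. By (P2) we can therefore choose balls $B_1,\dots,B_m$ covering $bK$, each relatively compact in a flow box $(W_i,F_i)$, such that the convex sets $B_i\cap K^\circ$, $0\le i\le m$, are nonempty and have connected union.

By compactness, for all $z\in\bar B_i\cap\bar B_j$ and all $v$ smaller than a fixed constant,
$$F_i(z+v)=F_i(z)\iff F_j(z+v)=F_j(z).$$
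The identity theorem thus propagates the equality $F_i(z+Y(z))=F_i(z)$ from $B_0$ to every $B_i\cap K^\circ$. By continuity it holds on $B_i\cap K$.

Taylor's formula gives $|dF_i(z)Y(z)|=O(|Y(z)|^2)$ there. On $W_i$, the form $\omega$ is a unit times the wedge product of the components of $dF_i$. So $|i_Y\omega|=O(\|Y\|^2)$ on $bK$, which proves (2).

*Step 2. We have $\psi(z)=E(-\tau(z),z)$ for a small $\tau\in\mathcal B^r$.*

Define a holomorphic map $\Theta$ from a neighbourhood of $0$ in $\mathcal M\times\mathcal B^n$ to $\mathcal B^n$ by
$$\Theta(\tau,Y)(z)=E(\tau(z),z+Y(z))-z.$$
Its differential at $0$ is $(\tau,Y)\mapsto\sum\tau_iZ_i+Y$. By (P1) and the implicit function theorem, there is a continuous map $Y\mapsto\tau$, vanishing at $0$, such that $Y'=\Theta(\tau,Y)\in\mathcal N$.

Take $Y=\psi-{\rm id}$. Then $Y'$ is leafwise, because $F_0$ is constant on short orbits of tangent vector fields. By (P1) and (2), $\|Y'\|\le CC'\|Y'\|^2$. For $\varepsilon$ small this forces $Y'=0$, which is the claim.

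*Step 3.* Put $\psi_s(z)=E(-s\tau(z),z)$ for $0\le s\le1$. The curve $c(s)=\psi_s(0)$ satisfies $c(0)=c(1)=0$. It is an orbit of $-\sum\tau_i(0)Z_i$, which has Lipschitz constant $L<1$ near $0$ if $\varepsilon$ is small. Since $c'$ has mean zero,
$$\max|c'|\le\max_{s,s'}|c'(s)-c'(s')|\le L\max|c'|.$$
Hence $\psi_s(0)=0$ for all $s$.

By Cauchy's estimates each $\psi_s$ is a germ of diffeomorphism. Moreover $\partial_s\psi_s=V_s\circ\psi_s$, where
$$V_s=-\sum(\tau_i\circ\psi_s^{-1})Z_i\in\mathfrak t.$$
The path $j^k\psi_s$ starts at the identity and has logarithmic derivative in $j^k\mathfrak t$. It therefore stays in $N_k$. ∎

**Proposition 3.** *For every $k$, the subgroup $N_k$ has countable index in $j^k{\rm Fix}$.*

*Proof.* Cover $U\setminus S$ by countably many flow boxes $(W_i,F_i)$. Each overlap is covered by countably many open sets on which $F_j=\gamma\circ F_i$, with $\gamma$ a biholomorphism between open subsets of $\mathbb C^p$. Let $\mathcal H$ be the countable set of finite compositions of these maps $\gamma$. If $z\in W_i$ and $z'\in W_j$ lie on the same leaf, then $F_j(z')=\gamma(F_i(z))$ for some $\gamma\in\mathcal H$.

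Fix a countable basis of privileged neighbourhoods. To each $\phi\in{\rm Fix}$ attach the following data.

1. A ball $B'$ about $0$ of rational radius and an integer $M$, such that $\phi^{-1}$ is holomorphic, injective and $M$-Lipschitz on $B'$.
2. A set $K$ in the basis such that $\phi$ is holomorphic near $K$, $\phi(K)\subset B'$, and $z,\phi(z)$ lie on the same leaf in $U$ for all $z\in K\setminus S$.
3. Indices $i,j$, a map $\gamma\in\mathcal H$, and a ball $W\subset K^\circ\cap W_i$ with rational centre and radius, such that $F_j\circ\phi=\gamma\circ F_i$ on $W$.

The data in item 3 exist by Baire's theorem, since the countably many locally closed sets $\{F_j\circ\phi=\gamma\circ F_i\}$ cover $K^\circ\setminus S$.

There are only countably many possible data. Let $\phi_1,\phi_2$ have the same data, and put $\psi=\phi_1^{-1}\circ\phi_2$. On $K$ we have $\|\psi-{\rm id}\|\le M\|\phi_2-\phi_1\|$. Let $B_0$ be the ball concentric with $W$ and of half its radius. If $\|\phi_2-\phi_1\|$ is small, then $\psi(B_0)\subset W$, and on $B_0$
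$$\gamma\circ F_i\circ\psi=F_j\circ\phi_1\circ\psi=F_j\circ\phi_2=\gamma\circ F_i.$$
Thus $F_i\circ\psi=F_i$ on $B_0$, and Lemma 2 gives $j^k\psi\in N_k$.

So the coset $(j^k\phi)N_k$ is locally constant on the set of maps with given data. That set lies in the separable metric space $\mathcal B^n$, so it yields only countably many cosets. ∎

## 4. Proofs of Theorems A and B

### Theorem A(1)

If $\mathfrak q=0$, then $\widehat{\rm Iso}{}^0\subset\widehat{\rm Fix}$ by Lemma 1 and (1). Hence $|\hat Q|\le|\pi_0(G_1)|<\infty$, and $\hat Q$ is countable and torsion. The inequality $|Q|\le|\hat Q|$ follows from part (3), proved below.

Suppose instead that there is $X\in\mathfrak g\setminus\mathfrak t$. Since $\mathfrak t$ is closed, $j^kX\notin j^k\mathfrak t$ for some $k$. The map
$$\mathbb C\times N_k\to G_k,\qquad(t,\nu)\mapsto\exp(t\,j^kX)\,\nu$$
is then an immersion of a second countable manifold, so its fibres are countable. Each coset of $N_k$ therefore contains $\exp(t\,j^kX)$ for only countably many $t$. By Proposition 3, the group
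$$\Lambda_X=\{t\in\mathbb C:\exp tX\in\widehat{\rm Fix}\}$$
is countable.

Since $\mathbb C/\Lambda_X$ injects into $\hat Q$, the latter is uncountable. If $t\notin\mathbb Q\Lambda_X$, no positive power of $\exp tX$ lies in $\widehat{\rm Fix}$, so $\hat Q$ is not torsion. ∎

### Theorem A(2)

Let $\mathbb K$ be the fraction field of $\hat{\mathcal O}$. The $\mathbb K$-vector space $\mathbb K^n/\mathbb K\mathcal T$ has dimension $p$. It suffices to show that elements of $\mathfrak g$ that are $\mathbb C$-independent modulo $\mathfrak t$ are $\mathbb K$-independent in this space.

Otherwise, take a shortest relation $X_1+\sum_{j\ge2}a_jX_j\in\mathbb K\mathcal T$. Bracketing with $Z_i$ gives the shorter relation $\sum_{j\ge2}Z_i(a_j)X_j\in\mathbb K\mathcal T$. So $Z_i(a_j)=0$ for all $i,j$. The $a_j$ are thus first integrals, hence constants. Then $X_1+\sum a_jX_j\in\mathfrak t$, a contradiction. ∎

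### Theorem A(3)

The images in $\mathfrak q$ of the spaces $\mathfrak g\cap\ker j^k$ decrease, and their intersection is zero because $\mathfrak t$ is closed. As $\dim\mathfrak q<\infty$, there is $k\ge1$ with
$$\mathfrak g\cap\ker j^k\subset\mathfrak t.\tag{3}$$
For any such $k$, Lemma 1 and (1) show that the kernel of $\widehat{\rm Iso}\to G_k$ lies in $\widehat{\rm Fix}$. Hence
$$\hat Q=G_k/j^k{\rm Fix},\qquad\mathfrak q={\rm Lie}\,G_k/{\rm Lie}\,N_k.$$

*Structure.* By Lemma 1, $j^k\widehat{\rm Iso}{}^0=G_k^0$. The universal cover $\tilde G$ of $G_k^0$ maps onto $\mathbf L$ with connected kernel $\tilde N$, and $\tilde N$ projects onto $N_k$. By Proposition 3 and the countability of $\pi_1(G_k^0)$, the preimage $\Gamma\subset\tilde G$ of $j^k{\rm Fix}$ contains $\tilde N$ with countable index. The image of $\widehat{\rm Iso}{}^0$ in $\hat Q$ is $\tilde G/\Gamma=\mathbf L/\Lambda$, where $\Lambda=\Gamma/\tilde N$.

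*Injectivity.* Let $\phi\in{\rm Iso}\cap\widehat{\rm Fix}$. We show that $\phi\in{\rm Fix}$. By the Artin–Rees lemma, choose $l\ge k$ with
$$\hat{\mathcal T}\cap\hat{\mathfrak m}^{l+1}\hat{\mathcal O}^n\subset\hat{\mathfrak m}^2\hat{\mathcal T}.$$
After composing with an element of ${\rm Fix}$, we may assume $j^l\phi={\rm id}$. By Lemma 1 and (3), $\phi=\exp X$ with $X=\sum a_jZ_j$ and $a_j\in\hat{\mathfrak m}^2$.

Put $V=\sum\tau_iZ_i$. For $u\in\hat{\mathcal O}$ we have $u\circ E=e^Vu$ in $\mathbb C[[\tau,z]]$. Also
$$\partial_{\tau_i}e^V=e^V\circ\frac{1-e^{-{\rm ad}V}}{{\rm ad}V}(Z_i).$$
Since $\mathcal T$ is closed under brackets, it follows that
$$\partial_{\tau_i}(u\circ E)=\sum_jA_{ij}\,(Z_ju)\circ E,$$
where $A$ is a matrix over $\mathbb C[[\tau,z]]$, independent of $u$, with $A(0,z)=I$.

Solve $\sum_ib_iA_{ij}=a_j\circ E$ and put $\tilde X=\sum b_i\partial_{\tau_i}$. This field vanishes to order two and satisfies $\tilde X(u\circ E)=(Xu)\circ E$. Hence $E\circ\exp\tilde X=\phi\circ E$. Setting $\tau=0$ gives a formal solution $\tau(z)$, with $\tau(0)=0$, of the analytic system
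$$E(\tau(z),z)=\phi(z).$$

By Artin's theorem [Ar], an analytic system with a formal solution vanishing at $0$ has a convergent solution vanishing at $0$. For such a solution and $z\notin S$, the path $s\mapsto E(s\tau(z),z)$ joins $z$ to $\phi(z)$ within a leaf. This path shrinks to $0$ as $z\to0$. Thus $\phi\in{\rm Fix}$. ∎

### Theorem B

We use the computation from the proof of [CL, Theorem 1]. Let $X(0)=0$ and $f=i_X\omega$. Contracting $\omega\wedge d\omega=0$ with $X$ gives $i_Xd\omega\wedge\omega=-f\,d\omega$. Therefore
$$L_X\omega\wedge\omega=df\wedge\omega-f\,d\omega.$$

The coefficients of $\omega$ are coprime in $\hat{\mathcal O}$, so the left side vanishes exactly when $X\in\mathfrak g$. As $X$ ranges over the formal fields vanishing at $0$, $f$ ranges over $\hat{\mathfrak m}J$. Thus $X\mapsto i_X\omega$ induces an isomorphism $\mathfrak q\cong\mathcal I$, and Theorem A gives all the assertions. ∎

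## 5. A germ with infinite torsion centralizer quotient

The notation of this section is independent of the preceding ones.

Let $\mathbb D_r=\{|z|<r\}$ and $\mathbb D=\mathbb D_1$. Let $\mathcal S$ be the space of univalent maps $h:\mathbb D\to\mathbb C$ with $h(0)=0$ and $|h'(0)|=1$. It is compact for locally uniform convergence. Put $\mathcal S_1=\{h\in\mathcal S:h'(0)=1\}$.

Let $C(h)$ be the group of germs $g\in{\rm Diff}(\mathbb C,0)$ that commute with $h$ and satisfy $|g'(0)|=1$. Put
$$A(h)=C(h)/\langle h\rangle.$$

**Proposition 4.** *There is $h\in\mathcal S$, with $h'(0)=e^{2\pi i\alpha}$ and $\alpha\in(0,1)$ irrational, such that $A(h)$ is infinite and torsion.*

Call $h$ *rigid* if $h'(0)$ is a root of unity and $A(h)$ is torsion. A rigid germ is not linearizable, so it has infinite order.

We use a classical fact. Suppose $f\ne{\rm id}$ is tangent to the identity. Then every germ commuting with $f$ has a positive power tangent to the identity, and that power equals $\exp(t\log f)$ as a formal series, for some $t\in\mathbb C$.

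### 5.1 Perturbation of rigid germs

For $r>0$, consider the set of $h\in\mathcal S$ such that every $g\in C(h)$ univalent on $\mathbb D_r$ has finite order in $A(h)$. Let $\mathcal U_r$ be its interior in $\mathcal S$.

**Lemma 5.** *Every rigid $h\in\mathcal S$ belongs to $\mathcal U_r$ for all $r$.*

*Proof.* Otherwise there are $h_j\to h$ and $g_j\in C(h_j)$, univalent on $\mathbb D_r$ and of infinite order in $A(h_j)$. Pass to a subsequence with $g_j\to g\in C(h)$. Then $g^m=h^l$ for some $m\ge1$ and $l\in\mathbb Z$.

Write $g_j^mh_j^{-l}={\rm id}+v_j$. Then $v_j\not\equiv0$, and $v_j\to0$ on a fixed disc. On a small fixed disc $\mathbb D_\rho$, commutation gives
$$v_j(h_j^{\pm1}(z))=h_j^{\pm1}(z+v_j(z))-h_j^{\pm1}(z).\tag{4}$$
Hence $|v_j\circ h_j^{\pm1}|$ and $|v_j|$ are comparable on $\mathbb D_\rho$, uniformly for large $j$.

By the Leau–Fatou flower theorem [Mi, §10], there is $s<\rho$ such that each point of $\bar{\mathbb D}_s$ has a forward or backward $h$-orbit that stays in $\mathbb D_\rho$ and tends to $0$. By compactness, for large $j$, each such point reaches $\mathbb D_{s/2}$ in a bounded number of steps of $h_j^{\pm1}$, without leaving $\mathbb D_\rho$. Therefore
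$$\sup_{\mathbb D_s}|v_j|\le C\sup_{\mathbb D_{s/2}}|v_j|.$$

So a subsequence of $v_j/\sup_{\mathbb D_s}|v_j|$ converges on $\mathbb D_s$ to some $v\not\equiv0$ with $v(0)=0$. By (4), $v\circ h=h'v$, so $h$ commutes with the flow of $v\partial_z$.

If $v'(0)\ne0$, then $h$ is linearizable, which is impossible. If $v'(0)=0$, the flow embeds $\mathbb C$ in $C(h)$. Since $\langle h\rangle$ is countable, $A(h)$ is then not torsion, a contradiction. ∎

### 5.2 Double covers

For $h\in\mathcal S$, both branches of $f(z)=\sqrt{h(z^2)}$ are odd elements of $\mathcal S$.

**Lemma 6.** *If $h$ is rigid, so is $f$. If $h'(0)$ is not a root of unity, then $|A(f)|\ge2|A(h)|$.*

*Proof.* Every $g\in C(h)$ has two odd lifts $\tilde g=\pm\sqrt{g(z^2)}$. They commute with $f$, because $\tilde gf$ and $f\tilde g$ are lifts of $gh$ with the same derivative at $0$. So the odd elements of $C(f)$ form a group mapping onto $C(h)$, with kernel $\{\pm{\rm id}\}$ and with $f\mapsto h$.

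If $h'(0)$ is not a root of unity, then $-{\rm id}\notin\langle f\rangle$. This gives the inequality.

If $h$ is rigid, some iterate $f^q\ne{\rm id}$ is tangent to the identity. Each element of $C(f)$ has a positive power of the form $\exp(t\log f^q)$, which is odd. Since $A(h)$ is torsion, a further power lies in $\langle f\rangle$. ∎

### 5.3 Inverse renormalization

**Lemma 7.** *There is a continuous map $R:\mathcal S_1\times[10,\infty]\to\mathcal S$ such that $h=R(f_0,\beta)$ has multiplier $e^{2\pi i/\beta}$ and satisfies the following.*

(a) *If $\beta<\infty$, then $A(h)\cong A(f)$, where $f(\zeta)=f_0(e^{2\pi i\beta}\zeta)$.*

(b) *If $\beta=\infty$, then $h\ne{\rm id}$. If moreover $f_0\ne{\rm id}$, then $h$ is rigid.*

We use standard facts on quasiconformal maps [LV]. Normalized solutions of the Beltrami equation exist and are unique. Under a uniform dilatation bound they form a compact family, and they converge when their coefficients converge almost everywhere.

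We also use the Teichmüller–Wittich–Belinskii theorem [LV, Ch. V, §6]. It says that if a quasiconformal map $\varphi$ fixes $0$ and its Beltrami coefficient $\nu$ has $|\nu(\zeta)|/|\zeta|^2$ integrable near $0$, then $\varphi(\zeta)/\zeta$ has a finite nonzero limit at $0$.

*Proof.* **Construction.** Write $T_c(w)=w+c$. Fix a smooth $\chi:\mathbb R\to[0,1]$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For ${\rm Im}\,w\ge0$ put
$$u(w)=\frac1{2\pi i}\log\frac{f_0(\zeta)}\zeta,\qquad\zeta=\delta e^{2\pi iw},$$
with the branch vanishing at $\zeta=0$. Both $u$ and $u'$ are $O(\delta e^{-2\pi\,{\rm Im}\,w})$, uniformly in $f_0$. Define maps of $\mathbb C$ by
$$P(w)=w+\chi({\rm Im}\,w)u(w),\qquad\Psi(w)=w+\chi({\rm Re}\,w)\chi({\rm Im}\,w)u(w).$$
Fix $\delta>0$ so small that, for all $f_0$, these are diffeomorphisms within $1/100$ of the identity in the $C^1$ norm.

Put $H=\Psi^{-1}T_1\Psi$. Since $P$ commutes with $T_1$, we have $H=T_1$ where $|{\rm Re}\,w|\ge1$.

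Let $\mu$ equal the Beltrami coefficient of $\Psi$ on the strip $0\le{\rm Re}\,w\le1$, and $0$ elsewhere. It vanishes on the lower half-plane, and agrees with the coefficient of $\Psi$ wherever $|{\rm Im}\,w|>1$. Hence $H$ preserves the complex structure $\mu$ outside the square
$$D=\{|{\rm Re}\,w|\le2,\ |{\rm Im}\,w|\le2\}.$$

Put $\mu_\infty=\mu$ and $H_\infty=H$. For finite $\beta$, define $\mu_\beta$ and $H_\beta-T_1$ by extending $\mu$ and $H-T_1$ from the strip $|{\rm Re}\,w|\le\beta/2$ with period $\beta$. Then $H_\beta$ is a diffeomorphism commuting with $T_\beta$, and it preserves $\mu_\beta$ outside $D+\beta\mathbb Z$.

Let $\Phi$ be the quasiconformal homeomorphism of $\mathbb C$ with coefficient $\mu_\beta$ that fixes $0$ and $1$. For finite $\beta$, the map $\Phi T_\beta\Phi^{-1}$ is conformal without fixed points. So it is $T_b$, with $b=\Phi(\beta)$. By compactness, uniformly in the parameters, $\Phi$ is bounded on $D$, $|b|$ is bounded below, and $b\to\infty$ as $\beta\to\infty$. Define $\Pi$ by
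$$\frac1\Pi=\epsilon\,\frac b{2\pi i}\big(1-e^{-2\pi i\Phi/b}\big)\quad(\beta<\infty),\qquad\frac1\Pi=\epsilon\,\Phi\quad(\beta=\infty).$$
Here $\epsilon>0$ is independent of $(f_0,\beta)$ and so small that $|\Pi|>1$ on $D$.

For finite $\beta$, $\Pi$ identifies $(\mathbb C/\beta\mathbb Z,\mu_\beta)$ conformally with the sphere minus two points, one of which is $0$. For $\beta=\infty$, it identifies $(\mathbb C,\mu)$ with the sphere minus $0$. The exponential decay of $\mu$ and the Teichmüller–Wittich–Belinskii theorem give, for some $c\ne0$,
$$\Pi(w)\sim c\,e^{2\pi iw/\beta}\quad(\beta<\infty,\ {\rm Im}\,w\to+\infty),\qquad\Pi(w)\sim c/w\quad(\beta=\infty,\ w\to\infty).\tag{5}$$

The map $h=\Pi H_\beta\Pi^{-1}$ extends to a homeomorphism of the sphere fixing the punctures. It is conformal outside $\Pi(D)$, and $h^{-1}(\infty)=\Pi(-1)\in\Pi(D)$. So it is holomorphic and univalent on $\mathbb D$. By (5), $h'(0)=e^{2\pi i/\beta}$. Set $R(f_0,\beta)=h|_{\mathbb D}$.

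Along a convergent sequence of parameters, the coefficients $\mu_\beta$ converge almost everywhere. Hence $H_\beta$, $\Phi$ and $1/\Pi$ converge locally uniformly, also when $\beta\to\infty$. The relation $h\Pi=\Pi H_\beta$ then identifies every limit of the maps $h$ in the compact space $\mathcal S$. So $R$ is continuous.

**Proof of (a).** The map $F=PT_\beta$ commutes with $T_1$. For ${\rm Im}\,w\ge1$ it is a lift of $f$ under $w\mapsto\delta e^{2\pi iw}$. Define
$$\Delta=F^m\,\Psi\,T_{-m\beta}\quad\text{on the strip }|{\rm Re}\,w-m\beta|\le\beta/2+2,\qquad m\in\mathbb Z.$$
These formulas agree on overlaps, because $\Psi={\rm id}$ for ${\rm Re}\,w\le0$ and $\Psi=P$ for ${\rm Re}\,w\ge1$. They give
$$\Delta T_\beta=F\Delta,\qquad\Delta H_\beta=T_1\Delta.\tag{6}$$

Call a set *high* if, for every $L$, it contains a half-strip $\{|{\rm Re}\,w|<L,\ {\rm Im}\,w>y_L\}$. Consider continuous maps $G$ defined on high sets, such that $G(w)-w$ tends to a real constant as ${\rm Im}\,w\to+\infty$ with ${\rm Re}\,w$ bounded. Identify two such maps if they agree on a high set. These germs can be composed. A germ commuting with a nonzero real translation has a representative on an upper half-plane commuting with that translation.

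By (5), the lifts under $\Pi$ of elements of $C(h)$ are exactly those germs that are $\mu_\beta$-holomorphic and commute with $T_\beta$ and $H_\beta$. Likewise, the lifts of elements of $C(f)$ are exactly the holomorphic germs commuting with $T_1$ and $F$.

As ${\rm Im}\,w\to+\infty$ with ${\rm Re}\,w$ bounded, $\Delta-{\rm id}$ tends to zero together with its derivative. So $\Delta$ is an invertible germ. On a high set it is conformal from $\mu_\beta$ to the standard structure. By (6), conjugation by $\Delta$ identifies the two groups of lifts, and takes $\langle T_\beta,H_\beta\rangle$ to $\langle F,T_1\rangle$. The respective quotients are $A(h)$ and $A(f)$.

**Proof of (b).** Since $H\ne{\rm id}$, we have $h\ne{\rm id}$. Suppose $f_0\ne{\rm id}$, and let $g\in C(h)$. After passing to a power, $g'(0)=1$. Near infinity, $G=\Pi^{-1}g\Pi$ is $\mu$-holomorphic and commutes with $H$, and $G(w)/w\to1$ by (5). In what follows, all sectors are restricted to large $|w|$.

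On any closed sector omitting the upward direction, $G$ is holomorphic in the usual sense. On $|\arg w|<\pi/4$ it commutes with $T_1$. So $G-{\rm id}$ extends from this sector to a $1$-periodic entire function of at most linear growth, which must be a constant $t$. By continuation through the lower half-plane, $G=T_t$ outside the sector $|\arg w-\pi/2|<\pi/8$.

On the sector $|\arg w-\pi/2|<\pi/4$, the map $\Psi G\Psi^{-1}$ is holomorphic. It equals $T_t$ near the left edge and $PT_tP^{-1}$ near the right edge. Hence $u(w+t)=u(w)$ for large ${\rm Im}\,w$.

But $u=\sum_{m\ge1}u_me^{2\pi imw}$ is not zero, so $t$ is rational, say $t=l/q$. Then $G^q=H^l$ on a sector, and so $g^q=h^l$. ∎

### 5.4 Proof of Proposition 4

By Lemma 7(b), $R(\mathcal S_1\times\{\infty\})$ contains no rotation. By compactness, there is an integer $a_*\ge10$ such that the compact set
$$\mathcal K=R(\mathcal S_1\times[a_*,\infty])$$
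contains no rotation.

For $h\in\mathcal K$ write $h'(0)=e^{2\pi i\alpha(h)}$ with $0\le\alpha(h)\le1/a_*$. Let $f=\sqrt{h(z^2)}$ be the branch with multiplier $e^{\pi i\alpha(h)}$. Put $f_0(\zeta)=f(e^{-\pi i\alpha(h)}\zeta)$, so that $f_0\in\mathcal S_1\setminus\{{\rm id}\}$. For $a\in\{a_*,a_*+1,\dots,\infty\}$ define
$$J_a(h)=R\big(f_0,\ a+\alpha(h)/2\big)\in\mathcal K.$$
This is jointly continuous in $(a,h)$. By Lemmas 6 and 7:

* $J_\infty(h)$ is rigid for every $h\in\mathcal K$;
* for $a<\infty$, we have $\alpha(J_ah)=1/(a+\alpha(h)/2)$, and $J_a$ preserves rigidity;
* for $a<\infty$ and $\alpha(h)$ irrational, $|A(J_ah)|\ge2|A(h)|$.

We choose finite $a_1,a_2,\dots$ inductively so that
$$\mathcal K_N:=J_{a_1}\cdots J_{a_N}(\mathcal K)\subset\mathcal U_{1/N}.$$
This is possible. The set $J_{a_1}\cdots J_{a_{N-1}}J_\infty(\mathcal K)$ consists of rigid maps, so it lies in the open set $\mathcal U_{1/N}$ by Lemma 5. Since $\mathcal K$ is compact, every sufficiently large $a_N$ works.

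The sets $\mathcal K_N$ are nonempty, compact and decreasing. Take $h$ in their intersection. Every element of $C(h)$ is univalent on some $\mathbb D_{1/N}$, so $A(h)$ is torsion.

For any $N$ we can write $h=h_0$, with $h_{k-1}=J_{a_k}(h_k)$ and $h_k\in\mathcal K$ for $1\le k\le N$. If $\alpha(h_{k-1})=l/q$ in lowest terms, then $0<l<q$, and $\alpha(h_k)=2q/l-2a_k$ has a strictly smaller denominator. As $N$ is arbitrary, $\alpha(h)$ is irrational.

Hence every $\alpha(h_k)$ is irrational, and $|A(h)|\ge2^N$ for all $N$. ∎

## 6. Proof of Theorem C

Take $h$ and $\alpha$ from Proposition 4, and put $\lambda=e^{2\pi i\alpha}$. Since $A(h)$ is torsion, $h$ is not linearizable. By Koenigs' theorem, every germ commuting with $h$ therefore has multiplier of modulus one. So $C(h)$ is the full centralizer. Since $h$ is formally linearizable and $\alpha$ is irrational, the multiplier embeds $C(h)$ in $\mathbb C^*$. We may thus regard $A(h)$ as a subgroup of $\mathbb C^*/\langle\lambda\rangle$.

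We use three published results.

* **Realization** [PY]. There is a foliation generated by a field
$$Z=x\partial_x-\alpha y\,(1+xyB(x,y))\,\partial_y$$
whose holonomy along the separatrix $y=0$ is conjugate to $h^{-1}$. After rescaling, $B$ is holomorphic and $|B|<1/2$ near the closed unit bidisc. Replacing $h$ by a conjugate, we regard $h^{-1}$ as the holonomy on $\{x=1\}$.
* **Extension** [MM]. For such a saddle, every germ commuting with the holonomy extends to a symmetry of the foliation, defined near the disc $\{|x|\le1,\ y=0\}$ and preserving $x$.
* **Invariant continua** [PM2]. Every sufficiently small disc about $0$ contains a compact connected set $\mathcal E\ne\{0\}$ with $0\in\mathcal E$ and $h(\mathcal E)=\mathcal E$.

We show that this foliation has $Q\cong A(h)$. Such relations between symmetries and centralizers of holonomy are known (compare [BCM, MMS]); we include the argument for completeness.

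Since $\alpha\ne1$, each $\phi\in{\rm Iso}$ preserves both axes and has linear part ${\rm diag}(a,b)$. Define a homomorphism
$$\kappa:{\rm Iso}\to\mathbb C^*/\langle\lambda\rangle,\qquad\kappa(\phi)=a^\alpha b.$$

**The image of $\kappa$ is $A(h)$.** For small $x_0>0$, identify $\Sigma=\{x=x_0\}$ with $\{x=1\}$ by holonomy along $[x_0,1]$. Apply $\phi$ to $\Sigma$, then return to $\Sigma$ by holonomy along a path in the punctured $x$-axis. The resulting germ $g_\phi$ commutes with $h$.

The linear holonomy along the axis preserves $x^\alpha y$. Hence, to first order in $y$, $\phi$ multiplies $x^\alpha y$ by a constant. Letting $x\to0$ shows that this constant is $a^\alpha b$. So $g_\phi'(0)$ represents $\kappa(\phi)$, and $\kappa({\rm Iso})\subset A(h)$. The extension theorem gives the reverse inclusion.

**The kernel of $\kappa$ is contained in ${\rm Fix}$.** In formal linearizing coordinates we may take $\omega=\alpha y\,dx+x\,dy$. The equation $f\,d\omega=df\wedge\omega$ becomes
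$$xf_x-\alpha yf_y=(1-\alpha)f,$$
whose solutions are the constant multiples of $xy$. If $X\in\mathfrak g$ and $j^1X=0$, then $i_X\omega$ is a solution in $\hat{\mathfrak m}^3$, so it vanishes. Thus $\dim\mathfrak q=1$, and (3) holds with $k=1$.

If $\kappa(\phi)=1$, then $(a,b)=(e^t,e^{-\alpha t})$ for some $t$, that is, $j^1\phi=j^1\exp tZ$. By Theorem A(3), applied with $k=1$, we get $\phi\in{\rm Fix}$.

**${\rm Fix}$ is contained in the kernel of $\kappa$.** Let $\phi\in{\rm Fix}$. Put $U=\{|x|<1,\ |y|<\rho\}$, with $\rho$ so small that the holonomy maps $h^{\pm1}$ are defined on $\mathbb D_\rho$. If $x_0$ is small enough, each point of $\Sigma$ near the axis is joined to its image under $g_\phi$ by a path in a leaf of $\mathcal F|_U$.

The forward real flow of $Z$ increases $|x|$, preserves $\arg x$, and does not increase $|y|$. It therefore pushes this path to a path in a leaf inside $\{|x|=1,\ |y|<\rho\}$. Consequently, for every small $y$ in the transversal $\{x=1\}$, there is $m(y)\in\mathbb Z$ with
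$$g_\phi(y)=h^{m(y)}(y),$$
all intermediate iterates lying in $\mathbb D_\rho$.

Choose an invariant continuum $\mathcal E$ in a disc on which this holds. Since $\mathcal E$ is uncountable, one value $m$ occurs at infinitely many of its points. Both $g_\phi$ and $h^m$ are holomorphic on a connected neighbourhood of the compact set $\mathcal E$, which contains $0$. So $g_\phi=h^m$ as germs, and $\kappa(\phi)=1$.

Thus $Q\cong A(h)$, an infinite abelian torsion group. ∎
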